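\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{cons}[equation]{Construction}
\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B}\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\an}{\mathrm{an}}\newcommand{\rig}{\mathrm{rig}}\newcommand{\conn}{\mathrm{conn}}
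\newcommand{\HH}{\mathrm H}\newcommand{\RigH}{\mathrm{RigH}}
\newcommand{\SH}{\mathrm{SH}}\newcommand{\RigSH}{\mathrm{RigSH}}
\newcommand{\DA}{\mathrm{DA}}\newcommand{\RigDA}{\mathrm{RigDA}}
\newcommand{\Sm}{\mathrm{Sm}}\newcommand{\RigSm}{\mathrm{RigSm}}
\newcommand{\uhom}{\underline{\mathrm{Hom}}}\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fr}{fr}\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Unstable Motivic Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binda, Gallauer and Vezzani identified rational \'etale motives over an algebraically closed non-archimedean field of value group $\Q$ with motives over the residue field that carry a monodromy operator. We prove that such an equivalence holds already for connected motivic spaces, in the Nisnevich topology, for every value group, and with no sphere and no prime inverted. In positive residue characteristic all varieties are taken perfect or perfectoid. Connectedness cannot be dropped.
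\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Monodromy in topology and for motives}
A smooth proper family over a punctured complex disc is a fiber bundle, so its homotopy type is recorded by one fiber and a self-equivalence of that fiber. Passing to rational cohomology and taking a logarithm reduces this datum to a nilpotent operator. Binda, Gallauer and Vezzani found the motivic form of this linear statement. Let $C$ be a complete algebraically closed non-archimedean field with residue field $k$ and value group $\Gamma\subseteq\R_{>0}$. For $\Gamma\cong\Q$ they construct in \cite[Theorem 1.3]{BGV} an equivalence
\begin{equation}\label{eq:BGV}
\RigDA(C)\simeq\DA_N(k)
\end{equation}
between rigid analytic motives over $C$ and algebraic motives $M$ over $k$ equipped with an ind-nilpotent map $N\colon M\to M(-1)$.

These motives arise from motivic spaces by imposing \'etale descent and inverting the circle, the Tate object and all primes. Our aim is to establish the equivalence before any of these operations.

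\subsection{Earlier work}
The proof of \eqref{eq:BGV} rests on the description of analytic motives as modules in algebraic motives by Ayoub--Gallauer--Vezzani \cite{AGV}, whose generation statement uses \'etale descent. Other value groups can be treated using \cite{AyW}. Scholze \cite{SchB} proved a version with integral coefficients, with operators $M\to M\otimes\Q(-1)$, for the completed algebraic closure of $\overline{\mathbb F}_p(\!(t)\!)$. His theory is \'etale as well: $p$ is invertible in it, and its torsion objects over $C$ are just complexes of abelian groups. In the Nisnevich topology, Ayoub described Tate-stable motives over $k(\!(t)\!)$ in characteristic zero \cite[Scholie 1.3.26]{Ay}. He also treated effective rational motives with transfers in equal characteristic \cite[Th\'eor\`eme 2.5.57]{Ay}. All these results concern stable categories.

\subsection{Connected analytic spaces as algebraic spaces with monodromy}
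Let $p$ be the characteristic exponent of $k$. We write $\HH(k)$ and $\RigH(C)$ for the $\infty$-categories of homotopy invariant Nisnevich sheaves of spaces on smooth algebraic $k$-varieties and on smooth rigid analytic $C$-varieties. \emph{If $p>1$, we use perfectly smooth varieties over $k$ and smooth perfectoid spaces over $C$}, as in \cite{DHW,Vez}. This convention does not change the categories in \eqref{eq:BGV}, by \cite{Vez}. It does not invert $p$: the constant sheaves $K(\Z/p,n)$, for instance, are motivic spaces.

By tilting we may assume that $C$ has equal characteristic. We fix an embedding $k[\Gamma]\to C$ splitting the residue field and the value group, and put $\T=\Spec k[\Gamma]$. This pro-torus plays the role of the punctured disc. For $F\in\HH(k)$ let $F^\T=F(-\times\T)$ be the ``free loop space''. The diagonal of $\T$ makes $F\mapsto F^\T$ a monad. We call its algebras \emph{motivic spaces with monodromy}, and write $\HH_N(k)$ for their $\infty$-category.

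A smooth $k$-variety $Y$ has an analytification $Y^\an$ over $C$. It contains the generic fiber $Y^\rig$ of the formal completion of $Y\otimes_k\cO_C$. We obtain two functors
\[
\chi\colon\RigH(C)\to\HH(k),\qquad\widetilde\chi\colon\RigH(C)\to\HH_N(k),
\]
given by $\chi X(Y)=X(Y^\rig)$ and $\widetilde\chi X(Y)=X(Y^\an)$. The left adjoint of $\chi$ is the generic fiber functor $\xi$. A motivic space is \emph{connected} if its sheaf $\pi_0$ is the final sheaf.

\begin{thm}\label{thm:main}
Let $C$ be any complete algebraically closed non-archimedean field. Then $\widetilde\chi$ restricts to an equivalence on connected objects
\[
\RigH(C)^\conn\simeq\HH_N(k)^\conn,
\]
under which $\chi$ forgets the monodromy. In particular $\chi\xi F\simeq F^\T$ for connected $F$. On the whole of $\RigH(C)$, neither $\chi$ nor $\widetilde\chi$ is conservative.
\end{thm}

The theorem applies, for example, to the suspension $\Sigma U_+$ of any smooth analytic space $U$, whatever its reduction. The inverse functor is explicit enough to give all homotopy sheaves. For a valued field $L$ let $\gr L=\bigoplus_{r>0}L_{\le r}/L_{<r}$ be its graded residue field. If $L$ extends $C$, objects of $\HH_N(k)$ can be evaluated on this ring (Remark \ref{rmk:graded}).

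\begin{thm}\label{thm:stalks}
Let $X\in\RigH(C)$ be connected and let $F=\widetilde\chi X$. The stalk of $X$ at a point $\Spa(L,L^+)$ is $F(\gr L)$. It is therefore independent of $L^+$ and invariant under immediate extensions of $L$.
\end{thm}

\subsection{Integral monodromy operators}
Monodromy becomes an operator as soon as the circle is inverted. Let $\SH^{S^1}(k)$ and $\RigSH^{S^1}(C)$ be the stabilizations of our two categories. For $M\in\SH^{S^1}(k)$ put $M(-1)=\uhom(\one(1),M)$.

\begin{thm}\label{thm:stable}
\begin{enumerate}
\item If $\Gamma\cong\Q$, then $\RigSH^{S^1}(C)$ is equivalent to the $\infty$-category of pairs
\[
\bigl(M\in\SH^{S^1}(k),\ \ N\colon M\to M(-1)\otimes\Q\ \text{ ind-nilpotent}\bigr).
\]
The functors $\xi$ and $\chi$ become $M\mapsto(M,0)$ and $(M,N)\mapsto\fib(N)$.
\item If $\Gamma\cong\Q$, the Tate-stable category $\RigSH(C)$ is equivalent, as a symmetric monoidal $\infty$-category, to that of such pairs with $M\in\SH(k)[1/p]$.
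\item For every $\Gamma$, the functor $\xi\colon\SH^{S^1}(k)\to\RigSH^{S^1}(C)$ is an equivalence on torsion objects, including the $p$-primary ones.
\end{enumerate}
\end{thm}

The equivalence \eqref{eq:BGV} is the rationalization of (2), see Remark \ref{rmk:recover}.

\begin{rmk}
For $p>1$ we do not prove the analogous statements for smooth varieties without perfection. Our argument uses perfectness to uniformize valuations and to lift graded residue fields.
\end{rmk}

\subsection{Method and organization}
The six operations, transfers and alterations are unavailable for motivic spaces, so we argue with points. We follow \cite{SchB} in testing motives on valued fields by means of finitary functors, which are set up in Section \ref{sec:spaces}. Section \ref{sec:unif} contains the valuation theory, a variant of Temkin's inseparable local uniformization \cite{Tem}. In Section \ref{sec:detect} we deduce that contractibility is detected on spaces of good reduction. Section \ref{sec:inverse} is the core of the paper. There we write down a candidate inverse to $\widetilde\chi$, compute it on fields, and prove that it is homotopy invariant by a non-abelian residue argument on the Berkovich disc. This gives Theorems \ref{thm:main} and \ref{thm:stalks}. Theorem \ref{thm:stable} is deduced in Section \ref{sec:stable}.

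\subsection*{Notation and conventions}
If $p=1$, the word ``perfect'' is to be ignored. If $p>1$, a functor defined on perfect rings or spaces is evaluated on other ones through their perfection, completed in the analytic case. The \emph{fiber} of a pointed map is its fiber over the base point. Maps with contractible fiber are closed under composition and limits, and such a map of sheaves is an equivalence if its target is connected.

\section{Motivic spaces and finitary functors}\label{sec:spaces}

We first fix the definitions. We then extend presheaves from smooth spaces to their limits, such as points.

\subsection{Motivic spaces}
\begin{dfn}
Let $\Sm_k$ be the category of perfections of smooth affine $k$-schemes. Let $\RigSm_C$ be the category of affinoids \'etale over a polydisc, which is taken perfectoid if $p>1$. An \'etale family in $\RigSm_C$ is a \emph{Nisnevich cover} if every field-valued point $\Spa(L,L^+)$ with $L^+$ henselian lifts to it. We let $\HH(k)$ and $\RigH(C)$ consist of the $\A^1$-invariant, respectively $\B^1$-invariant, Nisnevich sheaves of spaces. Such sheaves extend to all spaces that are locally in $\Sm_k$ or $\RigSm_C$.
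\end{dfn}

Tilting \cite{SchP} identifies the sites of $C$ and $C^\flat$. From now on $C$ has equal characteristic, and $k[\Gamma]\to C$ is fixed as in the introduction (see Lemma \ref{lem:section} for its existence).

\begin{rmk}\label{rmk:standard}
We use the following standard facts.
\begin{enumerate}
\item By a limit argument, the analytic Nisnevich covers are those refined by Nisnevich covers of formal models, as in \cite[\S1.4]{AGV}. So descent amounts to excision for the generic fibers $(W\subseteq U,\ V\to U)$ of elementary Nisnevich squares. In such a square, a rank one point of $U\smallsetminus W$ has a unique preimage in $V$, with the same completed residue field.
\item A cofiltered limit of Zariski or Nisnevich sites of varieties of bounded dimension has finite homotopy dimension \cite[\S3]{CM}. Hence stalks detect equivalences of sheaves on the topological space of a smooth affinoid, of Nisnevich sheaves on $\RigSm_C$, and of Nisnevich sheaves on the limit of the proper models of a function field.
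\item A subsheaf of a motivic space is motivic, since a section over a cylinder is pulled back from the zero section. This applies to the component $X^0$ of the base point of a pointed motivic space $X$.
\item A pointed object of $\HH(k)$ is connected if its values on function fields are connected \cite[Lemma 6.1.3]{MorC}. Passing to loop spaces, it is contractible if these values are contractible.
\end{enumerate}
\end{rmk}

\subsection{Spaces with monodromy}
\begin{dfn}
Let $\Sm_k^\T$ be the full subcategory of $\T$-schemes on the objects $Y\times\T$ with $Y\in\Sm_k$. For a presheaf $F$ on it, put $uF(Y)=F(Y\times\T)$. We let $\HH_N(k)$ consist of those $F$ for which $uF$ lies in $\HH(k)$, and call $F$ connected if $uF$ is.
\end{dfn}

We extend presheaves on $\Sm_k$ to perfect $k$-algebras, and presheaves on $\Sm_k^\T$ to perfect $k[\Gamma]$-algebras, by left Kan extension. The extension commutes with filtered colimits of algebras, and with colimits and finite products of presheaves.

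On presheaves, $u$ is conservative and preserves colimits. Its left adjoint $\fr$ satisfies $(\fr F)(A)=F(A)$ for every perfect $k[\Gamma]$-algebra $A$, so $u\fr F=F^\T$. Thus $\HH_N(k)$ is the category of algebras described in the introduction. Moreover, every presheaf $F$ on $\Sm_k^\T$ is the realization of its \emph{bar resolution} $[n]\mapsto\fr((uF)^{\T^n})$.

\begin{lemma}\label{lem:conn}
If $F\in\HH(k)$ is connected, then so are $F^{\G_m}$ and $F^\T$.
\end{lemma}
\begin{proof}
Choose a base point, and let $\kappa$ be a function field. A section of $F$ over $\G_{m,\kappa}$ is trivial outside a finite set $S$. Gluing it with the base point on $\A^1_\kappa\smallsetminus S$ extends it to $\A^1_\kappa$, so it is trivial. By Remark \ref{rmk:standard}(4), $F^{\G_m}$ is connected. Iterate and pass to the colimit.
\end{proof}

\begin{rmk}\label{rmk:graded}
Choose a splitting $\R_{>0}=\Gamma\times\Lambda$. An $\R_{>0}$-graded $k[\Gamma]$-algebra $S$ is then $S_\Lambda\otimes_kk[\Gamma]$, where $S_\Lambda$ is the part with degrees in $\Lambda$. If $S_\Lambda$ is ind-smooth over $k$, then $F(S)=uF(S_\Lambda)$ is a filtered colimit of values of $uF$. This applies to $S=\gr L$, for which $S_\Lambda$ is a union of Laurent polynomial rings over the residue field of $L$, and to smooth graded $\gr L$-algebras. On these rings, objects of $\HH_N(k)$ satisfy homotopy invariance and excision for graded Nisnevich squares, and evaluation commutes with loops.
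\end{rmk}

The space $Y^\an$ represents $U\mapsto\mathrm{Hom}_\T(\Spec\cO(U),Y\times\T)$, so it is functorial on $\Sm_k^\T$. Analytification takes Nisnevich squares to pushouts of sheaves, because analytic local rings are henselian, and $\A^{1,\an}$ is an increasing union of discs. Hence $\widetilde\chi$ takes values in $\HH_N(k)$. The inclusions $Y^\rig\subseteq Y^\an$ give a map $u\widetilde\chi\to\chi$.

\subsection{Finitary functors}
Fix a non-archimedean field $K$ with pseudo-uniformizer $t$. By a \emph{pair} we mean a complete uniform Huber pair $(A,A^+)$ over $(K,\cO_K)$. Rational localizations are formed in this category. A filtered colimit of pairs is obtained by completing $\colim A_i^+$ $t$-adically, and its Berkovich spectrum is the limit of the spectra. A functor on perfect pairs is \emph{finitary} if it preserves filtered colimits. We put
\[
\Sing Q(A)=|Q(A\langle\Delta^\bullet\rangle)|,\qquad A\langle\Delta^n\rangle=A\langle\lambda_0,\dots,\lambda_n\rangle/(\textstyle\sum\lambda_i-1).
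\]
The next lemma is an unstable form of the approximation results in \cite{Vez} and \cite[\S2.8]{AGV}.

\begin{lemma}\label{lem:approx}
Let $U$ be a $K$-affinoid \'etale over a polydisc, or a smooth affine $K$-scheme. Let $A_\bullet$ be the colimit of a filtered system of simplicial pairs $A_{i,\bullet}$ whose rings $A^+_{i,\bullet}$ are algebras over $\Z[\Delta^\bullet]$. Then $\colim U(A_{i,\bullet})\to U(A_\bullet)$ is a weak equivalence.
\end{lemma}
\begin{proof}
A smooth affine scheme is a retract of a standard smooth one \cite[Tag 07CH]{Stacks}, whose analytification is an increasing union of affinoids \'etale over polydiscs. So we may assume that $U\subseteq\B^n$ is cut out by polynomials $f_1,\dots,f_c$ over $\cO_K$ with an invertible Jacobian minor \cite[\S1.7]{Hub}. For large $m$, the implicit function theorem identifies $W=\{|f_j|\le|t|^m\}$ with $U\times\B^c$.

The simplicial group $A_\bullet^+$ is contractible, as $\pi_0\Z[\Delta^\bullet]=0$. Hence $U(A_\bullet)\simeq W(A_\bullet)$, and the latter is equivalent to its quotient by the free translation action of $(t^mA_\bullet^+)^n$. This quotient is the set of zeros of the $f_j$ in $(A_\bullet^+/t^m)^n$, which commutes with filtered colimits.
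\end{proof}

Presheaves are colimits of representables. Consequently, if $Q$ is the left Kan extension of a presheaf on $\RigSm_C$ or on $\Sm_k^\T$, then $\Sing Q$ is finitary and $\B^1$-invariant.

\begin{lemma}\label{lem:sheafify}
Let $P$ be a finitary functor on perfect pairs that does not depend on $A^+$. Its sheafification $P^a$ for rational covers has the same two properties and agrees with $P$ on fields. If $K\subseteq C$, it restricts to a Nisnevich sheaf on $\RigSm_C$.
\end{lemma}
\begin{proof}
A tuple $(f_i)$ generating the unit ideal of $A$ defines the cover by the sets $\{|f_i|\le|f_j|\text{ for all }i\}$. A finite set of tuples defines the common refinement of their covers, and such covers are cofinal, whatever $A^+$ is. The plus construction $P^+(A)$ is the filtered colimit, over these finite sets, of the finite limits of $P$ over the intersections in the cover. So it does not depend on $A^+$. It is finitary, because a small perturbation of a tuple defines the same cover. Transfinite iteration gives $P^a$ \cite[\S6.2.2]{HTT}. On $\Spa(L,\cO_L)$ all covers split, so $P^a(L)=P(L)$.

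Let $V\to U$ be a quasi-compact quasi-separated \'etale map, and let $x\in U$ have rank one generization $x^\circ$. The stalk at $x$ of $U'\mapsto P^a(U'\times_UV)$ is the product of the spaces $P(\cH(y))$ over the points $y$ above $x^\circ$. For affinoid $V$ this follows from what we just proved, and in general by gluing. By Remark \ref{rmk:standard}(1), excision holds on these stalks, hence it holds.
\end{proof}

\section{Uniformization of perfect valued fields}\label{sec:unif}

Temkin \cite[Theorem 1.3.2]{Tem} proved that perfect valuation rings are ind-smooth. We need a version with boundary divisors in every rank, but only for henselian rings, and we prove it along the lines of his argument. In this section $k$ may be any perfect field. A \emph{valued field} is an extension of $k$ with a non-trivial real valuation that is trivial on $k$.

\subsection{Graded residue fields}
We write $\ini(a)\in\gr L$ for the initial form of $a\in L$. A \emph{section} is a $k$-algebra map $s\colon\gr L\to L$ with $\ini(s(a))=a$ for all homogeneous $a$.

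\begin{lemma}\label{lem:section}
Let $L$ be a perfect henselian valued field.
\begin{enumerate}
\item There is a section $s$. It can be chosen to extend a given $k$-algebra map $k[\Gamma]\to L$ with $|\gamma|=\gamma$ for $\gamma\in\Gamma$.
\item Let $H/L$ be a henselian extension. Then $s$ extends to the part of $\gr H$ that is algebraic over $\gr L$, with values in $H$ that are algebraic over $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lifting a transcendence basis and using perfectness and Hensel's lemma, we embed the residue field $\widetilde L$ in $\cO_L$. The group $1+\fm_L$ is divisible, so the resulting lift of $\widetilde L^\times\times\Gamma$ extends to a homomorphism $L^\times/(1+\fm_L)\to L^\times$ splitting the projection. Its additive extension is a section. In (2), the minimal polynomial $g$ of a homogeneous element $b$ is separable, as $\gr L$ is perfect. By Hensel's lemma $s(g)$ has a unique root with initial form $b$. Adjoin such elements one at a time.
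\end{proof}

\subsection{Terminal points}
The following is a form of Temkin's theorem on terminal points of curves \cite[\S3.2]{Tem}.

\begin{prop}\label{prop:terminal}
Let $L/K$ be an extension of perfect henselian valued fields of transcendence degree one. Assume that $K$ is algebraically closed in $L$ and that $\gr L$ is algebraic over $\gr K$. Then $L$ is a filtered union of perfected henselizations of subfields $K(z)$ with the following property. There are $a_n,b_n\in K$ such that $|b_n|$ decreases strictly, $z_n=(z-a_n)/b_n$ satisfies $|z_n|<1$, and the point of the Berkovich line defined by $z$ is the intersection of the discs $\{|z_n|\le1\}$.
\end{prop}
\begin{proof}
Let $K(S)\subseteq L$ be the function field of a smooth affine curve $S$, chosen so that $\Omega^1_S$ has a generator $\omega$. The valuation defines a point $x$ of the analytification of $S$ over $\widehat K$. By the hypotheses and Krasner's lemma, a single point $\bar x$ lies above $x$ over the completed algebraic closure, and it has type 1 or 4. By semistable reduction, closed discs form a basis of neighborhoods of $\bar x$ \cite[\S4.3]{Ber}. A small such disc $D$ is Galois stable, because its finitely many conjugates contain $\bar x$ and lie in a common disc, hence are nested.

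In any finite Galois extension $K'$ of $\widehat K$ there are elements $c$ of trace $1$ with $|c|$ arbitrarily close to $1$. Indeed, take $1/[K':\widehat K]$ if $p=1$, and $p$-power roots of any element of trace $1$ if $p>1$.

Choose $K'$ over which $D=\{|w|\le r\}$ for a coordinate $w$. The unit $dw/\omega$ is a constant plus smaller terms, so after rescaling $w$ we have $\|dw/\omega-1\|<1$. Each conjugate $\sigma w$ is again a coordinate, and $\|d\sigma w/dw-1\|<1$. It follows that $\sigma w=w+a_\sigma+h_\sigma(w)$ with $a_\sigma\in K'$ and $\|h_\sigma\|<r$. For $|c|$ close to $1$, the function $z=\Tr(cw)$ has the same shape. So $z$ is defined over $\widehat K$ and identifies $D$ with a disc in the affine line.

Every disc around $z(\bar x)$ is Galois stable. If it has algebraic center $a$ and radius $\rho$, then $|\Tr(ca)-a|\le|c|\rho$, where $c$ is now chosen in a field containing $a$. Every disc around $z(\bar x)$ contains a strictly smaller one, and therefore contains a point of $K$. This gives the discs of the statement, and $\cH(x)$ is the completion of $K(z)$.

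We may take $z\in K(S)\smallsetminus K$. In type 1 we have $\cH(x)=\widehat K$ and any such $z$ will do. In type 4, any element of $K(S)$ close enough to $z$ at $x$ is still a coordinate on a small disc. The perfected henselizations of $K(z)\subseteq K(S)$ have the same completion, so they coincide.
\end{proof}

\begin{rmk}\label{rmk:tower}
Let $E$ be a perfect henselian valued field of finite transcendence degree over a subfield $E_{-1}$. Choose elements whose initial forms are a transcendence basis of $\gr E$ over $\gr E_{-1}$, and let $E_0$ be the algebraic closure in $E$ of the extension they generate. Then $E_0$ is a union of Abhyankar function fields over $E_{-1}$. There is a tower $E_0\subset E_1\subset\dots\subset E_m=E$ to each step of which Proposition \ref{prop:terminal} applies.
\end{rmk}

\subsection{Uniformization with boundary}
An \emph{snc pair} is a pair of rings $(B,B[1/x_1\cdots x_r])$ with $B$ \'etale over $k[x_1,\dots,x_d]$ and $r\le d$. A filtered colimit of these is \emph{ind-snc}. Ind-snc pairs are stable under filtered colimits, under perfection, and under ind-smooth base change of the first ring.

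\begin{prop}\label{prop:LU}
If $V\supseteq k$ is a perfect henselian valuation ring with fraction field $E$, then $(V,E)$ is ind-snc.
\end{prop}
\begin{proof}
We may assume that $E/k$ has finite transcendence degree, and we use induction on the rank, for all perfect $k$ at once. Rank zero is clear.

In rank one we use the tower of Remark \ref{rmk:tower} over $k$. By \cite[Theorem 1.1]{KK}, an Abhyankar valuation of a function field over a perfect field is centered at a smooth point of a model on which finitely many prescribed nonzero elements of the valuation ring are units times monomials in regular parameters. This settles $E_0$. In Proposition \ref{prop:terminal}, a nonzero polynomial in $z$ has no zero on the $n$th disc for large $n$. So $\cO_{K(z)}$ is the union of the local rings of the $\cO_K[z_n]$ at $(\fm_K,z_n)$. It is thus ind-smooth over $\cO_K$ with generic fiber $K(z)$, and the claim passes up the tower.

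In higher rank let $\fp$ be the prime of height one and $\bar V=V/\fp$. Lift $\kappa=\Frac\bar V$ to a subfield of $V_\fp$ containing $k$, so that $V=\bar V+\fp$. By the rank one case over $\kappa$, the pair $(V_\fp,E)$ is a filtered colimit, along local maps, of pairs $(B,B[1/x_1\cdots x_r])$ in which $B$ is the henselization of $\kappa[x]=\kappa[x_1,\dots,x_d]$ at the origin. Then $V$ is the colimit of the rings $\bar V+\fm_B$. Being henselian along an ideal depends only on the ideal as a non-unital ring. Hence $\bar V+\fm_B$ is the henselization along $(x)\kappa[x]$ of
\[
\bar V+(x)\kappa[x]=\bigcup_{0\ne f\in\bar V}\bar V[x/f].
\]
The pairs $(\bar V[x/f],\kappa[x][1/x_1\cdots x_r])$ are ind-snc because $(\bar V,\kappa)$ is. The claim follows.
\end{proof}

\section{Detection on spaces of good reduction}\label{sec:detect}

In this section we show that $\chi$ detects contractibility, and we compare $\chi$ with $\widetilde\chi$. Both arguments reduce to one computation with annuli.

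\subsection{Annuli}
Consider an snc pair with $Y=\Spec B$, and let $\epsilon=(\epsilon_1,\dots,\epsilon_r)$ with $\epsilon_i\in\Gamma\cap(0,1]$. Put
\[
Y(\epsilon)=\{y\in Y^\rig:\ |x_i(y)|\ge\epsilon_i\text{ for }i\le r\}.
\]
Thus $Y(1)$ is $(\Spec B[1/x_1\cdots x_r])^\rig$. Stable versions of the next lemma appear in \cite[\S1.3]{Ay} and \cite{AIS}.

\begin{lemma}\label{lem:annuli}
For pointed $X\in\RigH(C)$, the map $X(Y(\epsilon))\to X(Y(1))$ has contractible fiber.
\end{lemma}
\begin{proof}
It suffices to replace one radius, say $\epsilon_1$, by $1$. Let $D=\{x_1=0\}$, and let $\epsilon'$ be the remaining radii. The schemes $Y$ and $D\times\A^1$ have a common \'etale neighborhood of $D$ over $\A^d$. By excision we may assume $Y=D\times\A^1$. We are then restricting from $\{\epsilon_1\le|x_1|\le1\}$ to $\{|x_1|=1\}$, relatively over $D(\epsilon')$. By descent for open covers, the fiber is that of the restriction from $\{|x_1|\ge\epsilon_1\}$ to $\{|x_1|\ge1\}$ in $\PP^1\times D(\epsilon')$. Both are relative closed discs.
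\end{proof}

\subsection{Detection of contractibility}
\begin{thm}\label{thm:detect}
A pointed object $Q\in\RigH(C)$ with $\chi Q\simeq*$ is contractible.
\end{thm}
\begin{proof}
Let $\widehat Q$ be obtained by applying $\Sing$ to the left Kan extension of $Q$. It is finitary and $\B^1$-invariant, and it agrees with $Q$ on $\RigSm_C$. So the Nisnevich stalks of $Q$ are spaces $\widehat Q(L,L^+)$, where $L^+$ is henselian and $L$ is the completion of a perfect henselian valued field $E$ of finite transcendence degree over $C$. We give closed subfields of $L$ the valuation rings induced by $L^+$.

\emph{Step 1: Reduction to Abhyankar fields.} Consider the tower of Remark \ref{rmk:tower} over $C$. In Proposition \ref{prop:terminal}, $z_n$ is an affine function of $z_{n+1}$ with coefficients in $\fm_K$, and $K(z)/K$ is immediate. Hence the pair defined by $K(z)$ is the colimit of the unit discs over $(\widehat K,\widehat K^+)$ with coordinates $z_n$. So $\widehat Q$ is constant along the completed tower, and we may assume $E=E_0$.

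\emph{Step 2: Reduction to monomial fields.} Let $E'\subseteq E$ be a function field over $C$. It is Abhyankar, so its residue field $\kappa'$ is finitely generated and its value group is $\Gamma\times\Z^n$. Lift a separating transcendence basis of $\kappa'/k$ to elements $v_i\in E'$, and a basis of $\Z^n$ to elements $T_j\in E'$. By the generalized stability theorem \cite[Theorem 1.1]{Kuh}, $C(v,T)$ is defectless. Hence the completion of $E'$ is unramified over that of $C(v,T)$.

Let $\kappa\subseteq\widetilde L$ be the perfected henselization of $\kappa'$ for the valuation ring $L^+/\fm_L$. Inside $L$, perfect $E'$, form the unramified extension with residue field $\kappa$, and complete. The result is the completed perfection of $\Frac(\kappa\otimes_kC)(T_1,\dots,T_n)$ with its monomial valuation. As $L$ is the filtered colimit of these fields, we may assume that it is one of them.

\emph{Step 3: The monomial case.} The valuation ring $V=L^+/\fm_L$ of $\kappa$ is henselian. By Proposition \ref{prop:LU}, $(V,\kappa)$ is the colimit of snc pairs, with spectra $Y_i$. Consider the cofiltered system of affinoids
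\[
Y_i(\epsilon)\times\prod_j\{\alpha_j\le|T_j|\le\beta_j\},\qquad\epsilon<1,\quad\alpha_j<|T_j|_L<\beta_j,
\]
with all radii in $\Gamma$. A Berkovich point of the limit is trivial on $\kappa$ and has $|T_j|=|T_j|_L$. There is only one such point, because $k$ is the residue field of $C$ and the $|T_j|_L$ are independent modulo $\Gamma$. So the colimit of the corresponding pairs has underlying ring $L$. Its ring of integral elements is generated by $V$ and $\fm_L$, hence is $L^+$.

Each of these affinoids has the form $(Y_i\times\A^n)(\epsilon')$. By Lemma \ref{lem:annuli} and the hypothesis, $Q$ is contractible on it. Therefore $\widehat Q(L,L^+)\simeq*$.
\end{proof}

\subsection{The two generic fibers}
\begin{prop}\label{prop:anrig}
For pointed $X\in\RigH(C)$, the map $u\widetilde\chi X\to\chi X$ has contractible fiber. If $X$ is connected, it is an equivalence of connected motivic spaces.
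\end{prop}
\begin{proof}
For a reduced separated $k$-scheme $Y$ of finite type and a smooth open $U\subseteq Y$, put
\[
Q(Y,U)=\fib\bigl(X(Y^\rig\cap U^\an)\to X(U^\rig)\bigr).
\]
This is functorial in the perfection of $(Y,U)$. It satisfies Nisnevich excision in $Y$, and it inverts proper maps that are isomorphisms over $U$. For an snc pair we have $Y^\rig\cap U^\an=\bigcup_\epsilon Y(\epsilon)$, so $Q(Y,U)\simeq*$ by Lemma \ref{lem:annuli}.

Let $Q(Y)$ be the colimit of $Q(Y,U)$ over dense $U$. If $Y$ is proper and integral, then $Y^\rig=Y^\an$, and $Q(Y)$ is the value at $k(Y)$ of the fiber in the statement. By the properties above, $Q$ defines a Nisnevich sheaf on the limit of the proper models of $k(Y)$. A point of this site is a henselian valuation ring $V$, and the stalk there is the colimit of $Q(-,-)$ over an ind-presentation of the perfection of $(V,\Frac V)$. It is contractible by Proposition \ref{prop:LU}. Thus $Q(Y)\simeq*$, and Remark \ref{rmk:standard}(4) gives the first claim.

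The intersection of the $U^\rig$, over the dense opens $U$ of a smooth integral variety, is a single rank one point. Every Nisnevich cover splits near it. So if $X$ is connected, $\chi X$ is connected on function fields, hence connected. The second claim follows.
\end{proof}

\section{From spaces with monodromy to analytic spaces}\label{sec:inverse}

We now construct the inverse of $\widetilde\chi$. Until Section \ref{sec:proof}, $\Gamma$ may be any non-trivial divisible subgroup of $\R_{>0}$. Pairs are taken over the completion $K_\Gamma$ of $\Frac k[\Gamma]$, and sections are $k[\Gamma]$-linear.

\begin{cons}\label{cons:X}
Let $F\in\HH_N(k)$ be pointed and connected. Extend the presheaf of groups $G=\Omega F$ to perfect $k[\Gamma]$-algebras, and put
\[
P(A)=B\Sing G(A),\qquad X=\widetilde\xi F=P^a .
\]
By Lemmas \ref{lem:approx} and \ref{lem:sheafify}, $X$ is finitary, independent of $A^+$, and a connected Nisnevich sheaf on smooth spaces. For $S$ as in Remark \ref{rmk:graded} and $n\ge1$, a $k[\Gamma]$-algebra map $S\to A$ induces a map $\pi_nF(S)\to\pi_nX(A)$. The two ends of a homotopy $S\to A\langle\Delta^1\rangle$ induce the same map.
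\end{cons}

The difficulty is to show that sheafification has not destroyed homotopy invariance.

\subsection{The value on a field}
We start with a formal punctured tubular neighborhood, in the spirit of Levine \cite{Lev}.

\begin{lemma}\label{lem:tube}
Let $G=\Omega F$ for a pointed object $F\in\HH(k)$, and let $\kappa/k$ be a function field. Write $x=(x_1,\dots,x_d)$ and let $r\le d$. Then the map
\[
G(\kappa[x_1^{\pm1},\dots,x_r^{\pm1}])\longrightarrow\bigl|G\bigl(\kappa[\Delta^\bullet][\![x]\!][1/x_1\cdots x_r]\bigr)\bigr|
\]
is an equivalence.
\end{lemma}
\begin{proof}
By homotopy invariance, the source is the same realization with $[x]$ in place of $[\![x]\!]$. All rings involved are ind-smooth over $k$ by Popescu's theorem \cite[Tag 07GC]{Stacks}. We use induction on $r$, for all $F$ and $d$. For $r=0$, the maps $R[\![x]\!]\to R[\lambda][\![x]\!]$, $x\mapsto\lambda x$, are natural in $R$ and contract the target to $G(\kappa)$.

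For $r>0$, let $A$ be $\kappa[\Delta^n][x]$ or $\kappa[\Delta^n][\![x]\!]$ with $x_1,\dots,x_{r-1}$ inverted, and view $\bar A=A/x_r$ as a subring. Both $\bar A[x_r]$ and $A$ are ind-smooth over $k[x_r]$, again by Popescu's theorem. Homotopy purity \cite[\S3, Theorem 2.23]{MV} is natural in smooth $k[x_r]$-algebras. It therefore shows that the map
\[
\fib\bigl(F(\bar A[x_r])\to F(\bar A[x_r^{\pm1}])\bigr)\longrightarrow\fib\bigl(F(A)\to F(A[1/x_r])\bigr)
\]
is an equivalence. Let $F_{-1}$ be the fiber of evaluation at $1$ on $F^{\G_m}$, and $G_{-1}=\Omega F_{-1}$. The boundary map identifies $G_{-1}(\bar A)$ with the first fiber. So $G_{-1}(\bar A)\to G(A[1/x_r])$ is a section of the boundary map to the second fiber, which is a principal $G(A)$-fibration. Multiplication thus gives a natural equivalence
\[
G_{-1}(\bar A)\times G(A)\isoto G(A[1/x_r]).
\]
Realization commutes with products, and the induction hypothesis applies to both factors.
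\end{proof}

\begin{prop}\label{prop:field}
In Construction \ref{cons:X}, let $L/K_\Gamma$ be a perfect complete valued field. Every section $s$ induces an equivalence $G(\gr L)\simeq\Sing G(L)$. Hence $F(\gr L)\simeq X(L)$.
\end{prop}
\begin{proof}
The second claim follows from the first, as $F(\gr L)$ is connected by Lemma \ref{lem:conn}. Both sides of the first commute with colimits of presheaves $G$. By the bar resolution we may assume that $G$ is the loop space of a pointed object of $\HH(k)$, evaluated on $k$-algebras.

By Proposition \ref{prop:LU}, write $(\cO_L,L)$ as a colimit of pairs $(B_i,B_i[1/f_i])$, where $B_i$ is the local ring of an snc pair at the center of the valuation and $f_i=x_1\cdots x_r$ is a product of regular parameters. Let $\fm_i$ and $\kappa_i$ be its maximal ideal and residue field. Let $B_{i,n}$ be the $\fm_i$-adic completion of $B_i[\Delta^n]$. We may assume that a fixed pseudo-uniformizer $t$ comes from every $B_i$ and is invertible in $B_i[1/f_i]$.

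The valuation has rank one. So for given $i$ and $m$, some power of $\fm_i$ maps into $t^mB_j$, and $f_i$ divides a power of $t$ in $B_j$, for large $j$. Hence the colimit of the pairs $(B_{i,n}[1/t],B_{i,n})$ over $k(\!(t)\!)$ is $L\langle\Delta^n\rangle$. Apply Lemma \ref{lem:approx} to these pairs and their $p$-power roots. Writing $G$ as a colimit of representables, we obtain
\begin{equation}\label{eq:colim}
\colim_i\bigl|G(B_{i,\bullet}[1/f_i])\bigr|\isoto\Sing G(L).
\end{equation}

Put $R_i=\kappa_i[x_1^{\pm1},\dots,x_r^{\pm1}]$. Under $B_i\to B_j$ each of $x_1,\dots,x_r$ becomes a unit times a monomial, and reducing the unit defines a map $R_i\to R_j$. We have $\colim R_i=\gr L$, since every element of $L^\times$ eventually becomes a unit times a monomial, and monomials of equal value eventually differ by a unit.

Call a $k$-algebra map from $R_i$ to $B_{j,0}[1/f_j]$ or to $L$ a \emph{lift} if it sends $\kappa_i$ into $B_{j,0}$ or $\cO_L$ compatibly with residue fields, and sends each variable to its given image times a $1$-unit. Any two lifts are joined by a homotopy with values in $B_{j,1}[1/f_j]$ or $L\langle\Delta^1\rangle$. Indeed, interpolate linearly on the variables and on a separating transcendence basis of $\kappa_i/k$, and extend to $\kappa_i$ by Hensel's lemma.

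A coefficient field gives a lift $R_i\to B_{i,0}[1/f_i]$. By Lemma \ref{lem:tube} it identifies $G(R_i)$ with the $i$th term of \eqref{eq:colim}. Since lifts are unique up to homotopy, these identifications commute with the transition maps on homotopy groups. Their colimit is the map induced by $s$, because $R_i\to\gr L\xrightarrow{s}L$ is a lift.
\end{proof}

The same interpolation shows that the isomorphisms $\pi_nF(\gr L)\cong\pi_nX(L)$ do not depend on $s$, and are natural in $L$.

\subsection{The value on a disc}
\begin{prop}\label{prop:disc}
For every perfect complete valued field $L/K_\Gamma$, the map $X(L)\to X(L\langle T\rangle)$ is an equivalence.
\end{prop}
\begin{proof}
We may assume that $|L^\times|$ is countable. Indeed, $\Sm_k^\T$ is the filtered union of the analogous categories for the countable divisible subgroups of $\Gamma$. So $X$ is the filtered colimit of the functors attached to the restrictions of $F$, and we may take $\Gamma$ countable. As $X$ is finitary, we may then take $L$ topologically countably generated over $K_\Gamma$.

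\emph{Step 1: Constant classes.} Order the Berkovich disc by $y\le x$ if $|f(y)|\le|f(x)|$ for all $f\in L[T]$, and put $D_x=\{y\le x\}$. Geometrically, $D_x$ is a Galois orbit of closed discs, or of points of type 1 or 4. For an intersection $W$ of rational subsets, let $\cO(W)$ be the colimit of their pairs, and write $X(W)=X(\cO(W))$.

A class in $\pi_nX(D_x)$, $n\ge0$, is \emph{constant} if it comes from $\pi_nX(L')$ for a finite extension $L'\subseteq\cO(D_x)$ of $L$. It suffices to show that every class $\alpha$ on the whole disc is constant, since there $L'=L$ and the zero section gives injectivity.

Suppose that $\alpha$ is not constant. If $x$ is the infimum of a chain $(x_i)$, then $\cO(D_x)=\colim\cO(D_{x_i})$, and a finite extension contained in it maps to some $\cO(D_{x_i})$ by Newton's method. So if $\alpha$ is constant on $D_x$, it is constant on some $D_{x_i}$. By Zorn's lemma there is an $x$ such that $\alpha$ is not constant on $D_x$, but is constant on $D_y$ for all $y<x$.

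If $x$ has type 1 or 4, then $\cO(D_x)=\cH(x)$ and $\gr\cH(x)$ is algebraic over $\gr L$. By Proposition \ref{prop:field} and Lemma \ref{lem:section}(2), every class on $D_x$ is constant. So $D_x$ is a finite orbit of discs. For such a point $y$, let $L_y\subseteq\cO(D_y)$ be the field of definition of one disc in the orbit. It is the algebraic closure of $L$ in $\cH(y)$. Replacing $L$ by $L_x$, we may assume that $D_x$ is geometrically a single disc. It need not have a rational point.

\emph{Step 2: Key polynomials.} This step is a case of the theory of MacLane and Vaqui\'e \cite{Mac,Vaq}. Put $R=\gr L$ and fix a section $s$. Let $\phi\in L[T]$ be monic of minimal degree with a root in $D_x$. A nonzero polynomial of smaller degree has no root there, so its initial form at $x$ is algebraic over $R$. By Lemma \ref{lem:section}(2) it lies in $R$. The initial form $Z$ of $\phi$ is transcendental over $R$. Expanding polynomials in powers of $\phi$ gives
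\[
\gr_xL[T]=R[Z].
\]
Together with $s$, the assignment $Z\mapsto\phi$ defines a section for $\cH(x)$.

For $y<x$, the kernel of $\gr_xL[T]\to\gr_yL[T]$ is a nonzero homogeneous prime. Each such prime has a monic generator $g_b$, where $b$ denotes the class of $Z$ in the finite \'etale $R$-algebra $R_b=R[Z]/g_b$. Put $\psi_b=s(g_b)(\phi)$. Then $D_x\smallsetminus\{x\}$ is the disjoint union of the sets $\{|\psi_b|<|\psi_b(x)|\}$. Each of them is a single orbit of open residue discs. To see this, let $f$ be the minimal polynomial of one of its algebraic points. Then $|f|<|f(x)|$ exactly on the orbit of the residue disc of that point. But $g_b$ divides $\ini(f)$, so this inequality holds on the whole set.

Choose $\rho_b$ slightly smaller than $|\psi_b(x)|$ and outside the countable group $|L^\times|\otimes\Q$. Inside $D_x$, the set $\{|\psi_b|=\rho_b\}$ is then a single point $y_b$, and $\{|\psi_b|\le\rho_b\}=D_{y_b}$. Nonzero polynomials of degree less than $\deg\psi_b$ have initial forms at $x$ prime to $g_b$. Expanding in powers of $\psi_b$ therefore gives $\gr_{y_b}L[T]=R_b[\ini\psi_b]$.

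By Lemma \ref{lem:section}(2) we have $\gr L_{y_b}=R_b$, and $s$ extends to a section for $L_{y_b}$. Put $\theta_b=\phi-s(b)$. At $y_b$ we have $|\theta_b|<|\phi(x)|$ and $\ini\psi_b=g_b'(b)\ini\theta_b$. So $Z\mapsto\phi$ defines a map
\begin{equation}\label{eq:secy}
R_b[(Z-b)^{\pm1}]\longrightarrow\cH(y_b),
\end{equation}
and this is a section once $Z-b$ is given the degree $|\theta_b(y_b)|$.

\emph{Step 3: Residues.} Let $\Sigma$ be a finite set of such primes, $g=\prod_{b\in\Sigma}g_b$, and $n\ge1$. We claim that $Z\mapsto\phi$ induces a bijection of coset spaces
\begin{equation}\label{eq:res}
\pi_nF(R[Z,1/g])\big/\pi_nF(R)\isoto\prod_{b\in\Sigma}\pi_nX(y_b)\big/\pi_nX(L_{y_b}).
\end{equation}
Write $\Phi(A,f)$ for the fiber of $F(A)\to F(A[1/f])$. Let $A_b$ be obtained from $R_b[Z]$ by inverting $g/(Z-b)$. By excision (Remark \ref{rmk:graded}),
\[
\Phi(R[Z],g)\isoto\prod_b\Phi(A_b,Z-b)\xleftarrow{\ \sim\ }\prod_b\Phi(R_b[Z],Z-b).
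\]
The map $\Phi(R[Z],g)\to F(R[Z])\simeq F(R)$ is null. This is Gabber's argument: a section with support in $\{g=0\}$ extends to $\PP^1_R$, its restrictions to $0$ and $\infty$ are naturally homotopic, and the latter is trivial. The same holds for $R_b[Z]$. Now consider the maps
\[
\frac{\pi_nF(R[Z,1/g])}{\pi_nF(R)}\longrightarrow\prod_b\frac{\pi_nF(A_b[1/g])}{\pi_nF(A_b)}\longleftarrow\prod_b\frac{\pi_nF(R_b[(Z-b)^{\pm1}])}{\pi_nF(R_b)} .
\]
All three coset spaces inject into $\pi_{n-1}$ of the common fiber, and the outer two surject onto it. So both maps are bijective.

The homotopy $A_b\to\cH(y_b)\langle\lambda\rangle$, $Z\mapsto s(b)+\lambda\theta_b$, is defined because $|\theta_b(y_b)|<|\phi(x)|$. It shows that $\pi_nF(A_b)$ maps into the image of $\pi_nX(L_{y_b})$. Hence the middle product maps to the right side of \eqref{eq:res}. On the third product this map is bijective, by \eqref{eq:secy} and Proposition \ref{prop:field}. This proves the claim.

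\emph{Step 4: Conclusion.} Put $W=\{y\in D_x:|\psi_b(y)|\ge\rho_b\text{ for all }b\in\Sigma\}$. Passing to the colimit over rational covers gives
\begin{equation}\label{eq:MV}
X(D_x)\simeq X(W)\times_{\prod_bX(y_b)}\prod_bX(D_{y_b}).
\end{equation}
As $\Sigma$ and the $\rho_b$ increase, the sets $W$ shrink to $\{x\}$.

Suppose first that $n\ge1$. By Proposition \ref{prop:field} for $\cH(x)$, we can choose $W$ so that $\alpha|_W$ comes from a class $\beta\in\pi_nF(R[Z,1/g])$. Since $\alpha$ is constant on each $D_{y_b}$, injectivity in \eqref{eq:res} shows that $\beta$ comes from $\pi_nF(R)$. Dividing $\alpha$ by this constant class, we may assume that $\alpha|_W$ is trivial. Then $\alpha|_{D_{y_b}}$ is constant and trivial at $y_b$. It is therefore trivial, because $R_b\to R_b[(Z-b)^{\pm1}]$ has a retraction. If $n=0$, then $\alpha$ is trivial on a small $W$ and on the $D_{y_b}$ simply because $X$ is connected on fields.

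In both cases, by \eqref{eq:MV}, $\alpha$ is the boundary of an element of the double coset space
\[
\pi_{n+1}X(W)\Big\backslash\prod_b\pi_{n+1}X(y_b)\Big/\prod_b\pi_{n+1}X(D_{y_b}).
\]
This is a single point by surjectivity in \eqref{eq:res}. So $\alpha$ is constant on $D_x$, a contradiction.
\end{proof}

\subsection{The equivalence}\label{sec:proof}
Let $\Gamma$ again be the value group of $C$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:stalks}]
We first work with pointed objects. Let $F$ and $X=\widetilde\xi F$ be as in Construction \ref{cons:X}. On a smooth affinoid, the stalks of $X\to X(-\times\B^1)$ are the maps of Proposition \ref{prop:disc}. So $X$ is a connected object of $\RigH(C)$.

Let $BG\subseteq F$ be the presheaf of base point components. By construction,
\[
\Map_*(X,X')\simeq\Map_*(BG,\widetilde\chi X')
\]
for every pointed $X'\in\RigH(C)$. By Lemma \ref{lem:conn}, each map $(uBG)^{\T^n}\to(uF)^{\T^n}$ becomes an equivalence after sheafification. The bar resolution shows that we may replace $BG$ by $F$ in the formula. Thus $\widetilde\xi$ is left adjoint to $\widetilde\chi$, which preserves connected objects by Proposition \ref{prop:anrig}.

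By the same proposition, the unit has underlying map $uF\to\chi X$. On a function field $\kappa$ this is $F(\kappa[\Gamma])\to X(L)$, where $L$ is the completed perfection of $\kappa\otimes_kC$. Since $\gr L$ is the perfection of $\kappa[\Gamma]$, this map is an equivalence by Proposition \ref{prop:field}. By Remark \ref{rmk:standard}(4) the unit has contractible fiber, so it is an equivalence. It follows that $\chi$ inverts the counit. By Theorem \ref{thm:detect} the counit has contractible fiber, so it is an equivalence too.

Base points can now be removed. All covers of $\Spa C$ and $\Spec k$ split, so connected objects admit base points. Evaluation at a base point of $X$ fibers $\Map(X,X')$ over $X'(C)=u\widetilde\chi X'(k)$, and the fibers are pointed mapping spaces. The same holds in $\HH_N(k)$. This proves the equivalence in Theorem \ref{thm:main}, and Proposition \ref{prop:anrig} identifies $\chi$. Theorem \ref{thm:stalks} follows from Proposition \ref{prop:field}, as $\widetilde\xi F$ is finitary. The last claim of Theorem \ref{thm:main} is the example below.
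\end{proof}

\begin{exm}
Take $F=\fr(B\G_m)$, so that $G(A)=A^\times$. A unit of $A\langle\Delta^n\rangle$ is a constant times an element of $1+A\langle\Delta^n\rangle^{\circ\circ}$, and the latter form a contractible simplicial set. Hence $\Omega\widetilde\xi F$ is the sheaf of sets $\cO^\times/(1+\cO^{\circ\circ})$. By the equivalence just proved, its sections over $Y^\an$ and over $Y^\rig$, for connected $Y$, are $\cO(Y)^\times\times\Gamma$.

Fix $\gamma<1$ in $\Gamma$. Let $X_2$ be the subsheaf of sections $f$ with $\gamma\le|f|\le1$, and let $X_1\subseteq X_2$ consist of those for which $|f|$ is locally constant. Both are motivic by Remark \ref{rmk:standard}(3). An element of $\cO(Y)^\times$ has absolute value $1$ on $Y^\rig$, and is constant if it is bounded on $Y^\an$. So $\chi$ and $\widetilde\chi$ both invert $X_1\to X_2$. But the coordinate of the annulus $\{\gamma\le|T|\le1\}$ lies in $X_2$ and not in $X_1$.
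\end{exm}

\section{Monodromy operators}\label{sec:stable}

It remains to stabilize Theorem \ref{thm:main} and to identify the resulting monad. The passage from modules to operators adapts \cite[\S2]{BGV}.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For pointed $F\in\HH_N(k)$, the component $(uF)^0$ is a subalgebra, by Lemma \ref{lem:conn}. So on both sides of Theorem \ref{thm:main} the loop functor factors through connected objects, and the stabilization is the limit of the categories of pointed connected objects along $X\mapsto(\Omega X)^0$. The functor $\widetilde\chi$ commutes with this operation, as it preserves limits and connectedness. Hence $\RigSH^{S^1}(C)$ is the category of algebras for the monad $M\mapsto M^\T$ on $\mathscr C=\SH^{S^1}(k)$.

The symmetric monoidal category $\mathscr E=\mathrm{Ind}((\mathscr C^\omega)^{\mathrm{op}})$ acts on $\mathscr C$, a compact object $K$ acting by $\uhom(K,-)$. Our monad is the action of the augmented commutative algebra $\cA\in\mathscr E$ defined by the pro-object $\Sigma^\infty_+\T$. Put $\bar\G_m=\one(1)[1]$. Before perfection, its positive tensor powers have endomorphism ring $\mathrm{GW}(k)=\Z$ \cite[Corollary 6.43]{MorA}. So the $n$th power map acts on $\bar\G_m$ by $n$, and the transposition acts on $\bar\G_m^{\otimes2}$ by $-1$.

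Suppose $\Gamma=\Q$. The augmentation ideal $I$ of $\cA$ is then the rationalization of the object of $\mathscr E$ defined by $\bar\G_m$, and $\Sym^nI=0$ for $n\ge2$. So both $\cA$ and the split square-zero extension $\one\oplus I$ are free on $I$, and they agree. In particular $\cA$ acts on $I$ through the augmentation. Note that $I[1]$ acts on $\mathscr C$ by $M\mapsto M(-1)\otimes\Q$.

For an $\cA$-module $M$ put $\Psi M=\one\otimes_\cA M$. The sequence $\cA\to\one\to I[1]$ gives a natural fiber sequence
\[
M\longrightarrow\Psi M\xrightarrow{\ N\ }\Psi M(-1)\otimes\Q .
\]
The functor $M\mapsto(\Psi M,N)$ preserves colimits. It carries the forgetful functor to $\fib(N)$ and, compatibly, the free functor to the left adjoint $M_0\mapsto(M_0,0)$ of $\fib(N)$. So it induces equivalences on maps out of free modules. These generate, hence it is fully faithful. Its image is generated under colimits by the objects $(M_0,0)$, so it consists of the ind-nilpotent pairs \cite[\S2.2]{BGV}. This proves (1).

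The equivalence with $\cA$-modules commutes with $\G_m$-loops. Passing to the limit, it identifies $\RigSH(C)$ with $\cA$-modules in the Tate-stabilization of $\mathscr C$, which is $\SH(k)[1/p]$ by \cite{DHW}. So $\chi$ is conservative and preserves colimits, and $\chi\one\simeq\one\oplus\Q(-1)[-1]$. The projection formula for $\xi\dashv\chi$ holds because $\SH(k)[1/p]$ is generated by dualizable objects \cite{EK}. By \cite[Proposition 5.29]{MNN}, $\RigSH(C)$ is monoidally equivalent to modules over $\chi\one$. The same argument \cite[\S2.4]{BGV} identifies ind-nilpotent pairs with modules over $\fib(N)(\one,0)$. Both algebras are free on $\Q(-1)[-1]$, whose higher symmetric powers vanish. This proves (2).

For general $\Gamma$, a choice of basis gives $\cA=\Sym(\Gamma\otimes_\Q I)$. Its augmentation ideal is rational, so it annihilates torsion objects. Thus $M\to\chi\xi M$ is an equivalence for torsion $M$, and (3) follows since $\chi$ is conservative and preserves torsion objects.
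\end{proof}

\begin{rmk}\label{rmk:recover}
As $k$ is algebraically closed, $\SH(k)_\Q=\DA(k)$, so the rationalization of the category of pairs in (2) is $\DA_N(k)$. On the analytic side, rational objects satisfy \'etale descent. For rational Nisnevich sheaves this amounts to Galois descent at points \cite[\S4]{CM}. That follows from Theorem \ref{thm:stalks}, since for a finite Galois extension $L'/L$ the extension $\gr L'/\gr L$ is Galois under a quotient of $\mathrm{Gal}(L'/L)$. With the comparison of perfectoid and rigid motives in \cite{Vez}, we recover an equivalence \eqref{eq:BGV}.
\end{rmk}

\end{document}
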